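\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Rem}{\operatorname{Rem}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cW}{{\cal W}}

\begin{document}
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{3cm}
\begin{center}
{\Large Operator Product Expansions of\\[2mm]
$N=2$ Super $W_{n}$ Algebras in Closed Form\par}
\vskip 4em
{\bf Abstract}
\end{center}
We prove a closed formula for all operator product expansions of the
quantum $N=2$ super-$W_{n+1}$ algebra, for every $n$, in the basis given
by the $A(n|n-1)$ Miura transformation.
The singular part of the product of two Miura operators is obtained from
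its regular part by a polynomial division.
The algebra is quadratic in this basis, and its structure constants are
polynomial in $n$ and in the coupling.
This gives an explicit quadratic presentation of the $N=2$
super-$W_{\infty}$ algebra, and free field realizations of it by
operators of fractional order.
The formula also holds for matrix-valued super Miura transformations.
\end{titlepage}

The $N=2$ super-$W_{n+1}$ algebras describe the symmetry of the $CP_{n}$
coset models \cite{KaSu,Ito1,CKLSS}.
Their operator product expansions (OPEs) have been approached in two ways.
The first is to solve the associativity conditions.
This was done for $n=2$ by Romans \cite{Ro}, and at low spins for the
two-parameter $N=2$ super-$W_{\infty}$ algebra by Candu and Gaberdiel
\cite{CaGa}.
Creutzig, Kovalchuk, Linshaw, Song and Suh \cite{CKLSS} have recently
proved the existence and uniqueness of the latter algebra, whose OPEs are
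fixed inductively by the Jacobi identities.
The second way starts from the super Miura transformation
\cite{EvHo,Ito1}.
Its coefficients are known to generate a closed algebra for all $n$
\cite{MRS}.
The complete OPEs for $n=2$ were computed by Ito \cite{Ito} (see also
\cite{Ahn}), and they are quadratic in the currents.
We know of no formula for general $n$, and of no proof that the quantum
algebra is quadratic for general $n$.

More is known without supersymmetry.
Lukyanov \cite{Lu} proved that $W_{n}$ is quadratic in the Miura basis.
Proch\'azka \cite{Pr} wrote its OPEs in terms of regular bilocal fields
and conjectured closed expressions for the structure constants.
Matrix and supermatrix versions were studied in \cite{EbPr,Ra}.
Products of bosonic Miura operators are also known to intertwine Calogero
representations \cite{GaRa,GRZ}.
The use of bilocal fields and of Calogero-type wave functions below is
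inspired by these works.

In this letter we determine all OPEs of the $N=2$ super-$W_{n+1}$ algebra
for arbitrary $n$.
The result is eq.~(\ref{main}).
After proving it and comparing it with \cite{Ito}, we continue it to
complex $n$, construct further free field realizations, and extend it to
matrix-valued currents.

Let $Z=(z,\theta)$, $D=\pa_{\theta}+\theta\pa$ and
$Z_{12}=z_{1}-z_{2}-\theta_{1}\theta_{2}$.
We take $N$ odd free superfields $A_{i}$ with
\begin{equation}
A_{i}(Z_{1})A_{j}(Z_{2})\sim
\ka\,\frac{(-1)^{i-1}\delta_{ij}-t}{Z_{12}},
\label{free}
\end{equation}
where $\ka$ and $t$ are complex numbers, and define currents $U_{j}$ of
spin $j/2$ by
\begin{equation}
L(Z)=\;:(D-A_{N})\cdots(D-A_{1}):\;=\sum_{j=0}^{N}U_{j}(Z)D^{N-j},
\qquad U_{0}=1.
\label{miura}
\end{equation}
The $A(n|n-1)$ transformation is the case $N=2n+1$, $t=1$.
Then $U_{1}=-\sum_{i}(-1)^{i-1}A_{i}$ has no contractions and is set to
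zero.
In the notation of \cite{Ito},
\begin{equation}
\ka=-1/a^{2},\qquad A_{i}=\Theta_{i}/a,\qquad U_{j}=a^{-j}W_{j/2}.
\label{dict}
\end{equation}
The case $t=0$ belongs to $gl(n+1|n)$ or $gl(n|n)$, according to the
parity of $N$.

All OPEs are contained in the differential operator
\begin{equation}
\cL=L(Z_{1})L(Z_{2})=\sum_{j,k}(-1)^{(N-j)k}\,
U_{j}(Z_{1})U_{k}(Z_{2})\,D_{1}^{N-j}D_{2}^{N-k}.
\label{LL}
\end{equation}
Put $u=Z_{12}$ and $\xi=\theta_{1}-\theta_{2}$.
We consider operators $\sum f_{jk}D_{1}^{j}D_{2}^{k}$ in which each
$f_{jk}$ is a Laurent series in $u$, with coefficients built from $\xi$
and fields at $Z_{2}$.
We call such an operator {\it regular} if no negative power of $u$ occurs,
and {\it polar} if only negative powers occur.
The regular part $\cN$ of $\cL$ is obtained from (\ref{LL}) by the
replacement
\begin{equation}
U_{j}(Z_{1})U_{k}(Z_{2})\ \longrightarrow\
\sum_{r\geq0}\frac{u^{r}}{r!}
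\Big[(\pa^{r}U_{j}\,U_{k})+\xi\,(\pa^{r}DU_{j}\,U_{k})\Big](Z_{2}),
\label{reg}
\end{equation}
where $(AB)$ is the usual normal ordered product of two currents.
We need two operations on these operators.

The first is a division.
We use as coordinates $u$, $\xi$ and the midpoint
$\hat Z=\frac12(z_{1}+z_{2},\theta_{1}+\theta_{2})$, with derivatives
$\hat D$ and $\hat\pa=\hat D^{2}$.
Then
\begin{equation}
D_{1,2}=\tfrac12\hat D+\xi\pa_{u}\pm\big(\pa_{\xi}+\tfrac14\xi\hat\pa\big).
\label{D12}
\end{equation}
This change of basis and its inverse do not involve $u$, so they preserve
regular and polar operators.
Let $\vt=u\pa_{u}$.
Since $u^{m}\pa_{u}^{m}=\vt(\vt-1)\cdots(\vt-m+1)$, every operator can be
written uniquely as $\cO=\sum_{d}u^{-d}F_{d}(\vt)$.
Here $F_{d}$ is a polynomial whose coefficients consist of fields at
$Z_{2}$ and $\xi$, followed by $\hat D$ and $\pa_{\xi}$.
The operator is polar if and only if $F_{d}=0$ for $d\leq 0$ and
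$\deg F_{d}<d$ for $d\geq1$.
Define
\begin{equation}
\ep=1-2\xi\pa_{\xi},\qquad x_{i}=i-(-1)^{i}\ka\ep,\qquad
\Lambda_{d}(\vt)=\prod_{i=0}^{d-1}(\vt-x_{i}),
\label{nodes}
\end{equation}
\begin{equation}
\Rem\cO=\sum_{d\geq1}u^{-d}\big(F_{d}\bmod\Lambda_{d}\big)(\vt).
\label{rem}
\end{equation}
The divisor $\Lambda_{d}$ stands on the right, and the division is done
separately on the eigenspaces $\ep=\pm1$.
Thus $\Rem$ is a projection onto the polar operators, and it is polynomial
in $\ka$.
(The operator $u^{-d}\Lambda_{d}$ is the $d$-th power of the rank one
Dunkl operator \cite{Du}, acting on functions of parity $\ep$ in $u$.)
By Lagrange interpolation, $\Rem(u^{m-d}\pa_{u}^{m})$ vanishes for
$d\leq0$ and equals $\sum_{k<d}\rho^{m}_{dk}\,u^{k-d}\pa_{u}^{k}$ for
$d\geq 1$, where
\begin{equation}
\rho^{m}_{dk}=\sum_{r=0}^{k}\frac{(-1)^{k-r}}{r!\,(k-r)!}
\sum_{i=0}^{d-1}x_{i}(x_{i}-1)\cdots(x_{i}-m+1)
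\prod_{\substack{0\leq l<d\\ l\neq i}}\frac{r-x_{l}}{x_{i}-x_{l}} .
\label{rho}
\end{equation}

The second operation is a twist.
For an even function $\chi(Z_{1},Z_{2};Z_{1}',Z_{2}')$ we put
\begin{equation}
(\chi\star\cO)f=\cO\big[\chi\,f(Z_{1}',Z_{2}')\big]\Big|_{Z_{i}'=Z_{i}},
\end{equation}
where the derivatives in $\cO$ act on the primed variables only.
One has $\chi\star(\chi'\star\cO)=(\chi\chi')\star\cO$, and the twist
commutes with left multiplication by functions.
We shall twist by powers of the cross ratio
\begin{equation}
X=\frac{Z_{12}Z_{1'2'}}{Z_{12'}Z_{1'2}}
=1-\frac{p_{1}p_{2}+u\,\zeta_{1}\zeta_{2}}{(u+p_{1})(u+p_{2})},
\label{X}
\end{equation}
where $\zeta_{i}=\theta_{i}'-\theta_{i}$, $p_{1}=Z_{1'1}+\zeta_{1}\xi$ and
$p_{2}=-Z_{2'2}+\zeta_{2}\xi$.
Give $D_{i}$, $u^{-1}$ and $\xi$ the weights $\frac12$, $1$ and
$-\frac12$.
Any nontrivial derivative of $X^{\beta}$ at $Z_{i}'=Z_{i}$ has positive
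weight, so it is a multiple of $u^{-e}$ or $\xi u^{-e}$ with $e\geq1$.
Hence $X^{\beta}\star$ maps polar operators to polar operators.

Our main result is that {\it for all $N$, $\ka$ and $t$,}
\begin{equation}
\boxed{\;L(Z_{1})L(Z_{2})=\cN-X^{-t\ka}\star
\Rem\big(X^{t\ka}\star\cN\big).\;}
\label{main}
\end{equation}
The second term is a finite sum, given explicitly by (\ref{reg}),
(\ref{D12}), (\ref{rho}) and (\ref{X}).
By (\ref{LL}), its coefficient of $D_{1}^{N-j}D_{2}^{N-k}$ is
$(-1)^{(N-j)k}$ times the singular part of $U_{j}(Z_{1})U_{k}(Z_{2})$.
Since it is linear in $\cN$, {\it every OPE is at most quadratic in the
currents.}
Only products of derivatives of $U_{l}$ and $U_{m}$ with $l+m<j+k$ occur.

Let us prove (\ref{main}).
Both sides are polynomial in $\ka$ when written in free fields, so we may
assume that $2\ka$ is not an odd integer.
The $x_{i}$ are then distinct.
Products of fields are understood to act on the vacuum.
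They are then series in $Z_{1},Z_{2}$ with poles only at $u=0$, and
a product of regular series with values in independent free field algebras
is regular.
Let $\cF$ be the space of regular series, $P$ the exchange
$Z_{1}\leftrightarrow Z_{2}$, and $\cF_{\sigma}$ the subspace on which
$P=\sigma=\pm1$.

First we show that $\Rem\cO=0$ is equivalent to
\begin{equation}
\cO\big(u^{-\sigma\ka}\cF_{\sigma}\big)\subset u^{-\sigma\ka}\cF
\qquad\mbox{for }\sigma=\pm1.
\label{cond}
\end{equation}
The exchange $P$ fixes $\hat Z$ and reverses the signs of $u$ and $\xi$.
So $\cF_{\sigma}$ consists of series in $u^{i}\xi^{e}g(\hat Z)$ with
$(-1)^{i+e}=\sigma$.
On such a term $\ep=(-1)^{e}$ and $x_{i}=i-\sigma\ka$, and therefore
\begin{equation}
u^{\sigma\ka}\,\cO\big(u^{i-\sigma\ka}\xi^{e}g\big)
=\sum_{d}u^{i-d}F_{d}(x_{i})\,\xi^{e}g .
\end{equation}
The right-hand side is a differential operator in $\hat Z$ applied to $g$.
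It is regular for all $g$ exactly when its coefficients are regular, that
is, when $F_{d}(x_{i})=0$ on $\ep=(-1)^{e}$ for all $d>i$.
These conditions say that $\Lambda_{d}$ divides $F_{d}$ for every
$d\geq1$, which is the claim.

Second we consider one factor.
Let $A(Z_{1})A(Z_{2})\sim\eta\ka/u$ with $\eta=\pm1$, and put
$\cM=(D_{1}-A(Z_{1}))(D_{2}-A(Z_{2}))$ and $\omega=\xi/u$.
We have $u^{-s}D_{i}u^{s}=D_{i}+s\omega$, $D_{1}\omega=1/u$ and
$\omega^{2}=0$, while (\ref{D12}) gives $1/u-\omega(D_{1}-D_{2})=\ep/u$.
It follows that
\begin{equation}
u^{-s}\cM u^{s}=\;:\cM:+\frac{\eta\ka+s\ep}{u}
+s\,\omega\big(A(Z_{1})-A(Z_{2})\big).
\label{one}
\end{equation}
The last term is regular, because
$A(Z_{1})-A(Z_{2})=\xi DA(Z_{2})+O(u)$.
For $f\in\cF$ the series $\ep f$ and $Pf$ agree at $u=0$.
So on $f\in\cF_{\sigma}$ the only singular term is
$(\eta\ka+s\sigma)f/u$.
Moreover (\ref{one}) anticommutes with $P$.
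We conclude that
\begin{equation}
\cM:\ u^{-\sigma\eta\ka}\cF_{\sigma}\longrightarrow
u^{-\sigma\eta\ka}\cF_{-\sigma}.
\label{step}
\end{equation}

Third we multiply the factors.
For $t=0$ the fields $A_{i}$ are independent, and reordering gives
\begin{equation}
\cL=(-1)^{N(N-1)/2}\cM_{N}\cdots\cM_{1},\qquad \eta_{i}=(-1)^{i-1}.
\label{prod}
\end{equation}
In passing from one factor to the next, both $\sigma$ and $\eta$ change
sign, so the exponent in (\ref{step}) stays the same.
This is where the alternating signs in (\ref{free}) are needed.
Hence $\cL$ maps $u^{-\sigma\ka}\cF_{\sigma}$ to
$u^{-\sigma\ka}\cF_{(-1)^{N}\sigma}$, and it satisfies (\ref{cond}).

Finally let $t$ be arbitrary.
We realize (\ref{free}) as $A_{i}=A_{i}'+D\Phi$, where the $A_{i}'$ have
$t=0$ and $\Phi$ is an independent superfield with
$\Phi(Z_{1})\Phi(Z_{2})\sim-t\ka\ln u$.
Then $L=\;:e^{\Phi}L'e^{-\Phi}:$.
The contractions of $e^{\Phi(Z_{1})-\Phi(Z_{1}')}$ with
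$e^{\Phi(Z_{2})-\Phi(Z_{2}')}$ produce $X^{-t\ka}$, so that
\begin{equation}
\cL=\;:e^{\Phi(Z_{1})+\Phi(Z_{2})}\big(X^{-t\ka}\star\cL'\big)
e^{-\Phi(Z_{1})-\Phi(Z_{2})}:\ .
\label{dress}
\end{equation}
Conjugation by a regular symmetric function commutes with the twist and
preserves (\ref{cond}).
Thus
\begin{equation}
\Rem\big(X^{t\ka}\star\cL\big)=0.
\label{key}
\end{equation}
Write $\cL=\cN+{\cal S}$ with ${\cal S}$ polar.
Then $X^{t\ka}\star{\cal S}$ is polar and is fixed by $\Rem$, so
(\ref{key}) reads $X^{t\ka}\star{\cal S}=-\Rem(X^{t\ka}\star\cN)$.
This proves (\ref{main}).
For $t=1$ and odd $N$ the identity descends to the quotient by $U_{1}$.
The last step also shows that any operator obeying (\ref{key}) is
determined by its regular part.

Let us compare with the known results, taking $N=2n+1$ and $t=1$.
Apply (\ref{main}) to $\theta_{1}\theta_{2}h(z_{1},z_{2})$ and then set
$\theta_{1}=\theta_{2}=0$.
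Only the currents $b_{k}=U_{2k}|_{\theta=0}$ survive.
One obtains (\ref{main}) for the operator $\sum_{k}b_{k}\pa^{n-k}$, with
$\ep=-1$ and the ordinary cross ratio.
The same formula holds for $:(\pa+j_{1})\cdots(\pa+j_{n}):$ if
\begin{equation}
j_{l}(z)j_{m}(w)\sim\frac{\ka(\ka-1)\delta_{lm}-\ka}{(z-w)^{2}}.
\label{bos}
\end{equation}
Indeed $:(\pa_{1}+j(z_{1}))(\pa_{2}+j(z_{2})):+\,\ka(\ka-1)/z_{12}^{2}$
preserves $z_{12}^{s}\times$(regular symmetric functions) for
$s=\ka$ and $s=1-\ka$, and the rest of the proof is unchanged.
So the OPEs of the $b_{k}$ can be read off from (\ref{bos}).
For $J=a^{2}b_{1}$ this gives the central charge $c=3n(1+(n+1)a^{2})$.
For $n=2$ we have $b_{1}=j_{1}+j_{2}$ and $b_{2}=j_{1}j_{2}+\pa j_{2}$.
With $\gamma=\ka^{2}-2\ka$ we find
\begin{equation}
b_{2}(z)b_{2}(w)\sim\frac{\gamma^{2}+\ka^{2}-6\gamma}{(z-w)^{4}}
+\frac{B(w)}{(z-w)^{2}}+\frac{\frac12\pa B(w)}{z-w},
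\end{equation}
where $B=\gamma[(b_{1}b_{1})+2\pa b_{1}]-2\ka(\ka-1)b_{2}$.
For $W_{2}=a^{4}b_{2}$ the fourth and second order poles become
\[
1+4a^{2}-a^{4}-12a^{6},\qquad
(1+2a^{2})[(JJ)+2a^{2}\pa J]-2(1+a^{2})W_{2},
\]
as found in \cite{Ito}.

For a test of the fermionic currents $f_{k}=U_{2k+1}|_{\theta=0}$, apply
$X^{\ka}\star\cL$ to $u^{-\ka}$ and set $\theta_{1}=\theta_{2}=0$.
By (\ref{cond}) the sum
\begin{equation}
\sum_{r,s=0}^{n-1}(-1)^{r}(\ka)_{r}(\ka)_{s}\,
\frac{f_{n-r}(z)f_{n-s}(w)}{(z-w)^{r+s}},
\qquad(\ka)_{r}=\ka(\ka+1)\cdots(\ka+r-1),
\end{equation}
is regular.
For $n=2$ we have $f_{1}={\rm i}G^{-}/a^{2}$ and
$f_{2}={\rm i}W^{-}/a^{4}$.
Since $G^{-}G^{-}$ and $G^{-}W^{-}$ are regular, we get
$W^{-}(z)W^{-}(w)\sim-[(G^{-}\pa G^{-})+2(G^{-}W^{-})](w)/(z-w)$, again in
agreement with \cite{Ito}.

We now turn to the dependence on the rank.
Write $N=2n+p$ and fix the parity $p\in\{0,1\}$.
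We claim that {\it for fixed $j$ and $k$, the structure constants of
$U_{j}U_{k}$ are polynomials in $n$, $\ka$ and $t$.}
Let
\begin{equation}
S_{m}=(-1)^{m(m-1)/2}\Big(D_{1}D_{2}+(-1)^{m-1}\frac{\ka}{u}\Big)\cdots
\Big(D_{1}D_{2}-\frac{\ka}{u}\Big)\Big(D_{1}D_{2}+\frac{\ka}{u}\Big).
\end{equation}
It equals $D_{1}^{m}D_{2}^{m}$ plus polar terms, and by (\ref{one}) with
$A=0$ it maps $u^{-\sigma\ka}\cF_{\sigma}$ to
$u^{-\sigma\ka}\cF_{(-1)^{m}\sigma}$.
For $j\leq k\leq N$ put
\begin{equation}
\cG_{jk}=X^{-t\ka}\star(QS_{N-k}),\qquad
Q=\big(D_{1}^{k-j}-\Rem D_{1}^{k-j}\big)\Big|_{\ka\to(-1)^{N-k}\ka}.
\end{equation}
For $j>k$ we use $D_{2}^{j-k}$ and $S_{N-j}$ instead, and multiply by
$(-1)^{(j-k)(N-j)}$.
The product $QS_{N-k}$ satisfies (\ref{cond}), so $\cG_{jk}$ satisfies
(\ref{key}).
By counting weights, $\cG_{jk}$ equals $D_{1}^{N-j}D_{2}^{N-k}$ plus polar
multiples of $D_{1}^{N-j'}D_{2}^{N-k'}$ with $j',k'\geq0$ and
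$j'+k'>j+k$.

These coefficients are polynomial in $n$.
To see this, note that $S_{m+2}$ is obtained from $S_{m}$ by left
multiplication with $\pa_{1}\pa_{2}$ plus lower order terms, which depend
only on the parity of $m$.
The coefficient of $D_{1}^{m-\alpha}D_{2}^{m-\beta}$ in $S_{m}$ therefore
changes under $m\to m+2$ by a fixed combination of derivatives of the
coefficients with smaller $\alpha+\beta$.
By induction it is polynomial in $m$ within each parity class.
The operator $Q$ does not depend on $n$, and the twist introduces only
binomial coefficients.

Let $G$ be the map, linear over functions, which sends
$D_{1}^{N-j}D_{2}^{N-k}$ to $\cG_{jk}$.
It is unitriangular, and only finitely many pairs lie below a given
$(j,k)$, so the entries of $G^{-1}$ are polynomial too.
Both $G$ and $G^{-1}$ preserve polar operators.
If $[\ ]_{+}$ denotes the regular part, then $G[G^{-1}\cN]_{+}$ satisfies
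(\ref{key}) and has regular part $\cN$.
By uniqueness,
\begin{equation}
\cL=G\,[G^{-1}\cN]_{+},
\label{poly}
\end{equation}
which proves the claim.
The polynomials for $\cG_{jk}$ are valid whenever $j,k\leq N$, and they
then vanish where a negative power of $D_{1}$ or $D_{2}$ would appear.
Hence the polynomial OPEs hold for every positive integer $N$, with
$U_{j}=0$ for $j>N$.

It follows that {\it the OPEs (\ref{poly}) define a vertex superalgebra
over $\mathbb{C}[n,\ka]$, freely generated by the $U_{j}$ and $DU_{j}$.}
We denote it by $\cW(N,\ka)$ for $t=0$, where $j\geq1$ and $N=2n+p$ is now
a formal order of given parity.
For $t=1$ and $p=1$, where $j\geq2$, we denote it by
$\cW^{N=2}(n,\ka)$.

For the proof we first check that, for integer $N$, the fields
$D^{r}U_{j}$ with $j\leq N$ (and $j\neq1$ in the second case) obey no
relations at $\ka=0$, where all fields supercommute.
A monic operator $L$ of definite parity with power series coefficients has
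an even solution $Lf=0$ with $f(0)=1$.
It is then right divisible by $D-Df/f$, and by induction it factorizes as
in (\ref{miura}).
So the $D^{r}U_{j}$ take arbitrary values at a point.
Their ordered monomials are thus linearly independent at $\ka=0$, and hence
for generic $\ka$.
Next, since $l+m<j+k$ in the OPEs, the standard rearrangement rules
\cite{DSK} express any product of two ordered monomials through ordered
monomials in finitely many steps.
The coefficients are polynomial in $n$ and $\ka$.
Each instance of the vertex algebra axioms is then a polynomial identity.
It holds for all large integers $n$ and generic $\ka$, and so it holds
identically.

For $\ka\neq0$ the algebra $\cW^{N=2}(n,\ka)$ has $c=3n(1-(n+1)/\ka)$ and
interpolates the $N=2$ super-$W_{n+1}$ algebras.
The existence of such an interpolation is the theorem of \cite{CKLSS},
where $c$, $c-1$ and $c+3$ are inverted.
What is new here is that the OPEs are explicit, quadratic and free of
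denominators.

Ito \cite{Ito} suggested that there should be other free field
realizations.
We construct a family of them for the two-parameter algebra, following the
bosonic construction of Proch\'azka and Rap\v{c}\'ak \cite{PrRa} (see also
\cite{Ra}).
Regard $L=\sum_{j}U_{j}D^{N-j}$ as a pseudo-differential operator, with
$D^{N}=\pa^{n}D^{p}$.
The rules $L=L''L'$ and $L=\;:e^{\Phi}L'e^{-\Phi}:$ define homomorphisms
\begin{align}
\cW(N'+N'',\ka)&\longrightarrow
\cW(N'',(-1)^{p'}\ka)\otimes\cW(N',\ka),\label{cop}\\
\cW(2n+1,\ka)&\longrightarrow\cW^{N=2}(n,\ka)\otimes{\cal H}_{\ka},
\label{dec}
\end{align}
where ${\cal H}_{\ka}$ is generated by $D\Phi$ with
$\Phi(Z_{1})\Phi(Z_{2})\sim\ka\ln u$.
For large integer orders this is evident from (\ref{free}) and
(\ref{miura}), and the general case follows by polynomiality.
The map (\ref{dec}) is a triangular change of generators, so it is an
isomorphism.

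The operator $D-D\Phi$ realizes $\cW(1,\ka)$ in ${\cal H}_{\ka}$.
We claim that
\begin{equation}
\tilde L=\;:e^{\Phi}\,\pa^{\ka-1}D\,e^{-\Phi}:
\label{frac}
\end{equation}
{\it realizes $\cW(2\ka-1,\ka)$, with $p=1$, in the same algebra
${\cal H}_{\ka}$.}
By polynomiality we may take $\ka$ to be a positive integer, and we put
$N=2\ka-1$.
As in (\ref{dress}), it suffices to verify (\ref{cond}) for
$\cK=X^{\ka}\star(D_{1}^{N}D_{2}^{N})$.
The super Cauchy formula gives $\cK h={\rm const}\cdot u^{\ka}I_{12}(u^{\ka}h)$,
where
\begin{equation}
I_{ab}(g)=\oint_{Z_{a}}\!dZ_{1}'\oint_{Z_{b}}\!dZ_{2}'\;
g(Z_{1}',Z_{2}')\prod_{i,j=1}^{2}Z_{i'j}^{-\ka}.
\end{equation}
For $h=u^{-\sigma\ka}f$ with $f\in\cF_{\sigma}$ we have
$g=u^{(1-\sigma)\ka}f\in\cF_{\sigma}$.
The two measures anticommute, so $I_{ab}=-\sigma I_{ba}$.
An integral along a contour surrounding both $z_{1}$ and $z_{2}$ is regular
at $u=0$.

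If $\sigma=1$, then $I_{11}=0$ and $I_{12}=I_{11}+I_{12}$.
In this sum the $Z_{2}'$ integral is regular.
The remaining residue is $D^{2\ka-1}$ applied to $Z_{1'2}^{-\ka}$ times a
regular function, and has a pole of order at most $2\ka$.
Hence $\cK h\in u^{-\ka}\cF$.

If $\sigma=-1$, then $g$ contains the factor $u^{2\ka}$, which survives on
the diagonal only after $4\ka$ superderivatives.
The residues $I_{11}$ and $I_{22}$ supply $4\ka-2$ of them, and so vanish.
Therefore $2I_{12}=\sum_{a,b}I_{ab}$ is regular and $\cK h\in u^{\ka}\cF$.
This proves the claim.

By (\ref{cop}) we may now multiply factors of the two kinds in any order,
alternating the sign of $\ka$.
Count positions from the right.
Suppose there are $m_{1}$ and $m_{2}$ first order factors in odd and even
positions, and $m_{3}$ and $m_{4}$ factors (\ref{frac}) in odd and even
positions, with $m_{1}+m_{3}=m_{2}+m_{4}+1$.
Adding the orders and using (\ref{dec}), we obtain a free field realization
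of $\cW^{N=2}(n,\ka)$ with
\begin{equation}
n=m_{2}-m_{3}+(m_{3}-m_{4})\,\ka .
\end{equation}
Every line $n=r+s\ka$ with integers $r,s$ occurs.
In particular, $2k+1$ factors (\ref{frac}) give $\ka=n+k+1$.
This is the coupling $a^{2}=-1/(k+n+1)$ of the $CP_{n}$ model at level $k$,
and the number of superfields depends on $k$ but not on $n$, as level-rank
duality suggests.
We have not determined the kernels of these realizations.

We close with the matrix case.
Let $A_{1},\ldots,A_{N}$ be independent $q\times q$ matrices of $N=1$
affine $gl(q)$ currents,
\begin{equation}
A_{i}^{(1)}(Z_{1})A_{i}^{(2)}(Z_{2})\sim(-1)^{i-1}\ka
\Big[\frac1u+\omega\big(A_{i}^{(1)}-A_{i}^{(2)}\big)(Z_{2})\Big]\Pi ,
\label{mat}
\end{equation}
where the superscripts label the factors of
$\mathbb{C}^{q}\otimes\mathbb{C}^{q}$ and $\Pi$ exchanges them.
Define $L$ by (\ref{miura}).
Then {\it eq.~(\ref{main}) holds for $L^{(1)}(Z_{1})L^{(2)}(Z_{2})$, with
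$t=0$ and with $\ep$ replaced by $\ep\Pi$ in $x_{i}$.}
To prove this, let $\cF_{\sigma}$ be the eigenspaces of $P\Pi$.
The first and third steps above are unchanged.
In the second step
\[
u^{-s}\cM u^{s}=\cM+s\ep/u+s\,\omega\big(A^{(1)}(Z_{1})-A^{(2)}(Z_{2})\big).
\]
Modulo regular terms we have $\ep f/u\equiv Pf/u$ and
$\omega f\equiv\omega Pf$, and $Pf=\sigma\Pi f$ on $\cF_{\sigma}$.
The singular terms therefore add up to
$(\eta\ka+s\sigma)[1/u+\omega(A^{(1)}-A^{(2)})]\Pi f$, and (\ref{step})
follows as before.
These algebras are thus quadratic as well, with structure constants
independent of $q$.
The same independence was observed in \cite{EbPr} for the bosonic matrix
algebras.

\end{document}
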